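\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\DD{\mathcal D}
\def\FF{\mathcal F}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\MM{\mathcal M}
\def\UU{\mathcal U}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\ff{\mathfrak f}
\def\fn{\mathfrak n}
\def\fr{\mathfrak r}
\def\ft{\mathfrak t}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\vac{\vert0\rangle}
\def\cav{\langle0\vert}
\def\ad{\mathrm{ad}\,}

\begin{document}

\title{\bf Unitary Representations of Bilocal Quantum Fields\\ without Ground States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakalov, Nikolov, Rehren and Todorov proved that the irreducible unitary representations of scalar bilocal fields occur in the Fock space of $N$ free fields, provided the canonical conformal Hamiltonian is diagonalizable and bounded below, with finite multiplicities. We determine the positive-energy representations of real, complex and quaternionic bilocal fields without assuming irreducibility, a ground state, a discrete spectrum or a formula for the Hamiltonian. The level $N$ is still an integer, and each representation is the gauge invariant part of a unique gauge covariant representation of $N$ free fields, which need not be a Fock representation. The relativistic spectrum condition passes to the reconstructed fields, and for positive mass it leaves only the Fock sectors. For representations which integrate to the Lie group we need neither a Hamiltonian nor a level: free fields exist if and only if one particular generator is bounded below.
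\end{abstract}

\noindent MSC 2020: 17B65, 22E66, 81T05, 81R10

\section{Introduction}

The operator product expansions of globally conformal invariant quantum field theories give rise to bilocal fields whose commutators close linearly \cite{NST02,NRT08}. The basic example is a real symmetric field $V(x_1,x_2)$ which solves the free field equation in both arguments and obeys
\begin{align}\label{rcomm}
[V(x_1,x_2),V(x_3,x_4)]={}&\Delta_{2,3}V(x_1,x_4)+\Delta_{2,4}V(x_1,x_3)+\Delta_{1,4}V(x_2,x_3)\nonumber\\
&+\Delta_{1,3}V(x_2,x_4)+N(\Delta_{12,34}+\Delta_{12,43}).
\end{align}
Here $N$ is a real number, $\Delta^+_{i,j}$ is the two-point function of a free scalar field, $\Delta_{i,j}=\Delta^+_{i,j}-\Delta^+_{j,i}$, and $\Delta_{12,34}=\Delta^+_{1,4}\Delta^+_{2,3}-\Delta^+_{4,1}\Delta^+_{3,2}$. These relations make sense for every mass $m\geq0$, and they have a complex and a quaternionic variant. For a nonnegative integer $N$ they are solved by
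\begin{equation}\label{Vfree}
V(x_1,x_2)=\sum_{p=1}^N{:}\varphi^p(x_1)\varphi^p(x_2){:}
\end{equation}
with free fields $\varphi^p$. The question is whether there are other unitary solutions of positive energy.

Bakalov, Nikolov, Rehren and Todorov settled this for $m=0$ and for irreducible representations in which the canonical conformal Hamiltonian is diagonalizable and bounded below, with finite-dimensional eigenspaces. In the complex case they also require a charge operator. They showed that $N$ is a nonnegative integer, that all these representations occur in the Fock space of $N$ free fields, and that they are labeled by the dual of the gauge group. See \cite[Theorems 1 and 3]{BNRT07} for the complex and real cases and \cite[Theorem 4.1]{BNRT08} for the quaternionic case.

Their hypotheses produce a highest-weight vector, on which the rest of the proof depends. With the usual spectrum condition of quantum field theory no such vector is available. The Minkowski Hamiltonian has continuous spectrum, and charged sectors have no ground state. For $m=0$ there are also infrared representations which do not lie in the Fock space at all (cf.\ \cite{Ro70}). So the conclusion has to be reformulated along with the hypotheses. We prove three results.

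Theorem 1 assumes that no state can give off an arbitrarily large amount of energy, together with a normalization which gives $N$ its meaning. It asserts that $N$ is an integer and that the representation extends, in exactly one way, to a gauge covariant representation of $N$ free fields of which it is the gauge invariant part. The generators are not required to be diagonalizable or essentially self-adjoint.

Theorem 2 gives conditions under which the free fields are in a Fock representation. Its first part contains the theorems of \cite{BNRT07,BNRT08} just quoted. Its second part concerns translation covariant representations with the relativistic spectrum condition, with no assumption of a vacuum or of Lorentz covariance. The free fields then satisfy the spectrum condition too, and for $m>0$ the representation is a direct sum of Fock sectors.

Theorem 3 concerns representations which integrate to the corresponding groups. Here the energy condition is replaced by a lower bound on a single generator, and no value of $N$ is prescribed. This condition is necessary and sufficient for the representation to be a direct sum, over $N$, of free field representations.

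The Lie algebras in question are $\mathfrak{sp}(\infty,\RR)$, $\mathfrak u(\infty,\infty)$ and $\mathfrak{so}^*(4\infty)$. Their unitary highest-weight modules are known, in finite rank from \cite{KV78,EHW83,J83} and in infinite rank from \cite{S90,Na94,NO98}. Energy positivity of such modules is studied in \cite{MN15}. The closest results at the group level are Olshanski's description of the holomorphic representations that are tame on the maximal compact subgroup \cite{O90}, and Neeb's classification of the irreducible semibounded representations of the Banach--Lie completions \cite{Ne11}. All these representations are generated by ground states, in the sense of vectors killed by all pair annihilation operators. The same is true of the Fock sectors studied recently in bilocal holography \cite{A26}. Representations of a different kind were constructed from quasifree states by Matsui and Shimada \cite{MS02}. Our theorems are converses to constructions of this type, and we are not aware of earlier ones. The reconstruction theorem of Doplicher and Roberts \cite{DR90} is similar in spirit, but it starts from a net in its vacuum representation and selects localized sectors, whereas we start from the commutation relations.

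The proof of Theorem 1 transfers the ``particle behind the moon'' argument of Haag and Kastler \cite{HK64} to momentum space. A charged field is imitated by a neutral operator which deposits the opposite charge in modes of very high energy. Weak limits in which indices escape to infinity are also a basic tool in \cite{O90}. The free fields are then obtained by Rieffel induction \cite{Ri74}. For unbounded operators the induced inner product is not automatically positive \cite{SS08}. Our main tasks are to prove that it is positive here, and that all polynomial relations among the operators \eqref{Vfree} follow from unitarity. Theorem 3 rests on Howe duality and on the Casimir inequality used in \cite{BNRT07}. It may be compared with Li's theorem that irreducible unitary representations of low rank of finite-dimensional classical groups come from dual pairs \cite{Li89}.

\section{Classification: the algebraic case}

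\subsection{Statement of the results}

We treat the three cases together. Put $\sigma=1$ in the real and complex cases and $\sigma=-1$ in the quaternionic case. The one-particle space is an infinite-dimensional complex pre-Hilbert space $\fh$, with inner product antilinear in the first argument. Its nonzero vectors are called \emph{modes}. On $L=\fh\oplus\bar\fh$ define a bilinear form and operators $B(u,v)=\sigma B(v,u)$ by
\begin{gather}
(\bar f,g)=-\sigma(g,\bar f)=\la f,g\ra,\qquad (f,g)=(\bar f,\bar g)=0\qquad(f,g\in\fh),\nonumber\\
B(u,v)w=(u,w)v+\sigma(v,w)u\qquad(u,v,w\in L).\label{B}
\end{gather}
In the complex case $\fh$ is the orthogonal sum of two infinite-dimensional subspaces, of \emph{type} $+$ and $-$, and $\bar f$ has the type opposite to that of $f$. It is then understood throughout that vectors have a definite type, that subspaces and maps respect types, and that the two arguments of $B$ have opposite types. In the other cases all references to types should be ignored.

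The $B(u,v)$ span a Lie algebra $\fg(\fh)$, with
\begin{equation}\label{bracket}
[Z,B(u,v)]=B(Zu,v)+B(u,Zv),\qquad Z\in\fg(\fh).
\end{equation}
We write $X(f,g)=B(\bar f,\bar g)$ and $E(f,g)=B(\bar g,f)$. The involution is $X(f,g)^*=B(f,g)$, $E(f,g)^*=E(g,f)$. For orthonormal $f,g$,
\begin{equation}\label{sl2}
\begin{split}
[E(g,f),E(f,g)]&=E(g,g)-E(f,f),\\
[X(f,g),X(f,g)^*]&=E(g,g)+E(f,f).
\end{split}
\end{equation}
In an orthonormal basis, \eqref{bracket} gives the mode algebras of \cite{BNRT07,BNRT08}. The smeared bilocal field consists of the operators $X$, $X^*$ and $E(f,g)-\frac N2\la g,f\ra$. A \emph{unitary representation} is a representation on a pre-Hilbert space $\DD$ with $\la\Phi,Z\Psi\ra=\la Z^*\Phi,\Psi\ra$.

Throughout this section a nonnegative self-adjoint one-particle Hamiltonian is given on the completion of $\fh$. We assume that each mode $f$ has compact spectral support, with minimum $\eps_-(f)$ and maximum $\eps_+(f)$, and that $\eps_-$ is unbounded on the modes of each type. A unitary representation has \emph{positive energy} if for every $\Psi\in\DD$ there is $\Lambda\geq0$ such that
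\begin{equation}\label{PE}
X(f,g)\Psi=0\ \text{ if }\eps_-(f)>\Lambda,\qquad
E(g,f)\Psi=0\ \text{ if }\eps_-(f)>\eps_+(g)+\Lambda.
\end{equation}
These operators lower the energy by more than $\Lambda$. So \eqref{PE} is the usual property of vectors of bounded energy when the Hamiltonian is bounded below, but we do not require that a Hamiltonian exist. The representation has \emph{level} $N\in\RR$ if, for each type,
\begin{equation}\label{level}
\inf_{\|f\|=1}\la\Psi,E(f,f)\Psi\ra=\frac N2\,\|\Psi\|^2\qquad(\Psi\in\DD).
\end{equation}

\medskip
{\bf Remark 1:} Since $N$ does not occur in \eqref{bracket}, some condition is needed to define it. Condition \eqref{level} is of the kind supplied by Schur's lemma. We shall see in Subsect.~\ref{high} that in any positive-energy representation its left-hand side is the diagonal of an invariant Hermitian form. If all such forms are multiples of the inner product, then \eqref{level} holds automatically for some $N$. In the complex case one must first add to the generators a character $E(f,g)\mapsto\pm\theta\la g,f\ra$, the sign being the type. This is the freedom which the charge operator removes in \cite{BNRT07}.
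\medskip

Put $\kappa=2$ in the quaternionic case and $\kappa=1$ otherwise, and call $N$ \emph{admissible} if $N\in\{0,\kappa,2\kappa,\dots\}$. (Our quaternionic $N$ is twice that of \cite{BNRT08}.) For such $N$ let $\FF=\FF(\fh)$ be the unital $*$-algebra generated by commuting annihilation operators $a^p(f)$, $p=1,\dots,N$, antilinear in $f$, with $[a^p(f),a^q(g)^*]=\delta_{pq}\la f,g\ra$. Let $J$ be the unit matrix if $\sigma=1$ and the standard symplectic matrix if $\sigma=-1$. Put $\varphi^p(f)=a^p(f)^*$ and $\varphi^p(\bar f)=\sum_qJ_{pq}a^q(f)$. Then
\begin{equation}\label{rho}
\rho(B(u,v))=\tfrac12\sum_{p,q}J_{pq}\bigl(\varphi^p(u)\varphi^q(v)+\varphi^q(v)\varphi^p(u)\bigr)
\end{equation}
defines a $*$-homomorphism from the enveloping algebra $\UU(\fg(\fh))$ to $\FF$. Explicitly,
\[
\rho(X(f,g))=\sum_{p,q}J_{pq}a^p(f)a^q(g),\qquad
\rho(E(f,g))=\sum_pa^p(f)^*a^p(g)+\frac N2\la g,f\ra .
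\]
The gauge group $G$ is $\mathrm O(N)$, $\mathrm U(N)$ or $\mathrm{USp}(N)$, respectively. It transforms $\varphi^p(u)$ as a vector, or as a conjugate vector if $u$ has type $-$. By the first fundamental theorem of invariant theory \cite{W39}, the polynomial invariants of such vectors are generated by their contractions with $J$. Induction on the degree shows that the image of $\rho$ is the whole fixed point algebra $\FF^G$. This also holds for finite-dimensional one-particle spaces. For $N=0$ we have $\FF=\CC$ and $G$ is trivial.

A \emph{field representation} is a $*$-representation of $\FF$ on a pre-Hilbert space $\KK$, with a unitary action of $G$ implementing the gauge transformations, such that $\KK$ is the algebraic sum of finite-dimensional continuous representations of $G$ and, for every $\Phi\in\KK$,
\begin{equation}\label{PF}
a^p(f)\Phi=0\quad\text{whenever $\eps_-(f)$ is sufficiently large.}
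\end{equation}
The Lie algebra acts through $\rho$ on the subspace $\KK^G$ of invariant vectors.

\medskip\noindent
{\bf Theorem 1.} {\it
{\rm(i)} If a nonzero unitary positive-energy representation of level $N$ exists, then $N$ is admissible.

{\rm(ii)} For admissible $N$, the unitary positive-energy representations of level $N$ are precisely the spaces $\KK^G$, where $\KK$ is a field representation.

{\rm(iii)} One has $\KK=\FF\KK^G$, and every unitary equivalence $\KK_1^G\to\KK_2^G$ extends uniquely to a unitary equivalence of field representations. Thus $\KK\mapsto\KK^G$ is a bijection of equivalence classes. It also identifies the lattices of invariant subspaces.}
\medskip

Let $\Gamma=\Gamma(\fh)$ be the Fock Hilbert space of the $N$ fields and $\Gamma_0=\FF\vac$. If $R_\lambda$ is an irreducible representation of $G$, then $\Gamma_0\otimes R_\lambda$ is an irreducible field representation, from which $R_\lambda$ is recovered as the joint kernel of the annihilation operators. By Theorem 1 the \emph{Fock sectors} $(\Gamma_0\otimes R_\lambda)^G$ are irreducible and mutually inequivalent. We say that $\DD$ is of \emph{Fock type} if, for some unitary representation $R$ of $G$, it is a dense subspace of $(\Gamma\otimes R)^G$ consisting of vectors with finitely many particles, on which the generators act by \eqref{rho}. Its completion is then a direct sum of completed Fock sectors.

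For a field of mass $m\geq0$ in $D\geq3$ space-time dimensions, let $\fh$ consist of the restrictions to the mass shell $\{k^2=m^2,\ k^0\geq0\}$ of smooth compactly supported functions of the momentum $k$, with the invariant $L^2$ product. We take two copies of this space in the complex and quaternionic cases. The one-particle energy is $k^0$. We say that $\DD$ satisfies the \emph{spectrum condition} if:
\begin{itemize}
\item[(a)] the matrix elements of the generators are distributions in each test function;
\item[(b)] a continuous unitary representation $U(x)$ of the translations preserves $\DD$ and implements $f\mapsto e^{ik\cdot x}f$;
\item[(c)] each vector of $\DD$ has compact energy-momentum support in the closed forward cone.
\end{itemize}
These are the usual Wightman requirements, restricted to test functions and vectors of compact momentum support.

\medskip\noindent
{\bf Theorem 2.} {\it Let $\DD=\KK^G$ be a unitary positive-energy representation of level $N$.

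{\rm(i)} Suppose that $\fh$ is spanned by orthonormal modes $f_i$ of sharp energies $0<\eps_1\leq\eps_2\leq\cdots$. Then only finitely many terms of
\[
H_{\rm c}=\sum_i\eps_i\bigl(E(f_i,f_i)-N/2\bigr)
\]
are nonzero on each vector. If $\DD$ is spanned by eigenvectors of $H_{\rm c}$, it is of Fock type.

{\rm(ii)} Suppose that $\DD$ satisfies the spectrum condition for mass $m\geq0$. Then {\rm(a)--(c)} also hold for the free fields on $\KK$. If $m>0$, then $\DD$ is of Fock type.}
\medskip

In the setting of \cite{BNRT07,BNRT08}, the lower bound on $H_{\rm c}$ gives \eqref{PE}. The terms of the convergent series for $H_{\rm c}$ and for the charge tend to zero, which gives \eqref{level} by Lemma 1 below. So Theorems 1 and 2(i) contain the classifications obtained there.

\medskip
{\bf Remark 2:} Not every representation in Theorem 1 is of Fock type. In the real case with $N\geq1$, let $\xi(f)$ be the value of $f$ at a fixed point of the mass shell. Let $\KK$ be the space of $\Gamma_0$-valued polynomial functions of $\gamma\in G$, with the $L^2$ product and the diagonal action of $G$, and replace $a^p(f)^*$ by $a^p(f)^*+\xi(f)\gamma_{p1}$. This is a field representation. In the invariant vector given by the constant function $\vac$, the expectation value of $E(f,f)-\frac N2\|f\|^2$ is $|\xi(f)|^2$. It is unbounded on unit modes, which is impossible for a vector with finitely many particles.
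\medskip

Theorem 1 is proved in Subsects.~\ref{high}--\ref{recon}, and Theorem 2 in Subsect.~\ref{fock}.

\subsection{Modes of high energy}\label{high}

\noindent
{\bf Lemma 1.} {\it In a unitary positive-energy representation, the infimum in \eqref{level} is finite. It is the limit of $\la\Psi,E(f,f)\Psi\ra$ as $\eps_-(f)\to\infty$ through unit modes of the given type.}
\medskip

\noindent{\it Proof.} Let $g,f$ be unit modes with $\eps_-(f)>\eps_+(g)+\Lambda$. They are orthogonal. By \eqref{sl2} and \eqref{PE},
\begin{align*}
\la\Psi,(E(g,g)-E(f,f))\Psi\ra&=\|E(f,g)\Psi\|^2\geq0,\\
\la\Psi,(E(g,g)+E(f,f))\Psi\ra&=\|X(f,g)^*\Psi\|^2\geq0,
\end{align*}
for equal and for opposite types, respectively. The first line shows that the upper limit is at most the infimum. The second shows that the limit is finite. \hfill$\Box$
\medskip

By polarization, $\lim\la\Phi,E(f,f)\Psi\ra$ is a Hermitian form. It is invariant because any given generator commutes with $E(f,f)$ once $\eps_-(f)$ is large. This justifies Remark 1.

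Let $\fh_0\subset\fh$ be finite-dimensional and $L_0=\fh_0\oplus\bar\fh_0$. A \emph{reservoir} is an auxiliary Hilbert space $\fr$ with an ordered orthonormal basis $e_1,\dots,e_s$ of prescribed types. Write $\UU=\UU(\fg(\fh_0\oplus\fr))$ and $\UU_0=\UU(\fg(\fh_0))$. Let $\ft$ be the span of the $E_j=E(e_j,e_j)$. The eigenvalues of $\ad\sum_jjE_j$ split the Lie algebra into a positive, a zero and a negative part,
\[
\fg(\fh_0\oplus\fr)=\fn^*\oplus\bigl(\fg(\fh_0)\oplus\ft\bigr)\oplus\fn .
\]
Here $\fn$ is spanned by the $B(\bar e_j,u)$ with $u\in L_0$, $u=\bar e_i$, or $u=e_i$ and $i<j$. By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{PBW}
\UU=\bigl(\UU_0\otimes\CC[E_1,\dots,E_s]\bigr)\oplus(\fn^*\UU+\UU\fn).
\end{equation}
For $N\in\RR$ let $\chi_N:\UU\to\UU_0$ be the projection onto the first summand followed by the substitution $E_j\mapsto N/2$. This is a variant of the Harish-Chandra projection.

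We need two properties of $\chi_N$. First, it does not raise the degree. Moreover, a product of $r$ generators $B(u,v)$ in which some argument is an $e_j$ or $\bar e_j$ is mapped to an element of degree less than $r$. Indeed, the factors can be reordered modulo lower degree, and one of them lies in $\fn^*\oplus\ft\oplus\fn$. Second, for admissible $N$,
\begin{equation}\label{partial}
\rho(\chi_N(z))=\cav\rho(z)\vac_\fr\qquad(z\in\UU),
\end{equation}
where the vacuum expectation value is taken in the second factor of $\FF(\fh_0\oplus\fr)=\FF(\fh_0)\otimes\FF(\fr)$. This holds because $\rho(\fn)$ and $\rho(E_j)-N/2$ lie in the left ideal generated by the annihilation operators of $\fr$.

The next lemma says that an empty reservoir can be attached to the representation without violating unitarity.

\medskip\noindent
{\bf Lemma 2.} {\it Let $\DD$ be a unitary positive-energy representation of level $N\in\RR$. Then the sesquilinear form
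\begin{equation}\label{form}
(y\otimes\Phi,\ z\otimes\Psi)\longmapsto\la\Phi,\chi_N(y^*z)\Psi\ra
\end{equation}
on $\UU\otimes\DD$ is positive semidefinite.}
\medskip

\noindent{\it Proof.} Choose unit modes $f_1,f_2,\dots$ of alternating types such that the gaps $\eps_-(f_{j+1})-\eps_+(f_j)$ are positive and tend to infinity. The operators $d_j=E(f_j,f_j)-N/2$ commute. By \eqref{level} and Lemma 1 they are nonnegative, and $\la\Phi,d_j\Phi\ra\to0$ for every $\Phi\in\DD$. We first strengthen this to
\begin{equation}\label{strong}
d_{j_1}\cdots d_{j_r}\Psi\to0\qquad\text{as }j_1,\dots,j_r\to\infty\qquad(r\geq1,\ \Psi\in\DD).
\end{equation}
The spectral theorem is not available for the $d_j$, so we argue directly.

Fix $\Psi$. After discarding finitely many modes we have $E(f_i,f_j)\Psi=0$ for all $i<j$ of equal type. Let $\mathcal C$ be the span of the vectors obtained from $\Psi$ by applying monomials in the $d_l$. Since $[d_l,E(f_i,f_j)]$ is a multiple of $E(f_i,f_j)$, these operators annihilate all of $\mathcal C$. By \eqref{sl2}, $d_j\leq d_i$ on $\mathcal C$, and hence
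\[
0\leq d_j\leq b:=d_1+d_2\qquad\text{on }\mathcal C.
\]
Let $d=d_j$ and $\Phi\in\mathcal C$, and write $\la A\ra=\la\Phi,A\Phi\ra$. We use $d\leq b$ on the vectors $d\Phi$ and $b\Phi$, and the Cauchy--Schwarz inequality for the form $\la\,\cdot\,,d\,\cdot\,\ra$. This gives
\[
\la d^3\ra\leq\la d^2b\ra\leq\la d^3\ra^{1/2}\la db^2\ra^{1/2}\leq\la d^3\ra^{1/2}\la b^3\ra^{1/2}.
\]
Thus $\la d^3\ra\leq\la b^3\ra$, and by the same Cauchy--Schwarz inequality
\[
\|d\Phi\|^2\leq\la d\ra^{1/2}\la b^3\ra^{1/2}\leq\la b\ra^{1/2}\la b^3\ra^{1/2}\leq\|(1+b^2)\Phi\|^2 .
\]
For the last step, note that $\|\Phi\|^2+2\|b\Phi\|^2+\|b^2\Phi\|^2$ dominates both $\la b\ra$ and $\la b^3\ra$. The first of these bounds shows that $d_j\Phi\to0$ for every $\Phi\in\mathcal C$. Iterating the last one, we get
\[
\|d_{j_1}\cdots d_{j_r}\Psi\|\leq\|d_{j_r}(1+b^2)^{r-1}\Psi\|\to0,
\]
which is \eqref{strong}.

Now let $\iota_l:\fh_0\oplus\fr\to\fh$ be the identity on $\fh_0$ and send $e_1,\dots,e_s$ to modes $f_{j_1},\dots,f_{j_s}$ of the same types, with $l<j_1<\dots<j_s$. For large $l$ it is an isometry, and it induces a $*$-homomorphism of enveloping algebras. We claim that
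\begin{equation}\label{limit}
\lim_{l\to\infty}\la\Phi,\iota_l(z)\Psi\ra=\la\Phi,\chi_N(z)\Psi\ra\qquad(z\in\UU,\ \Phi,\Psi\in\DD).
\end{equation}
By \eqref{PE}, $\iota_l(\fn)$ annihilates $\Phi$ and $\Psi$ for large $l$. So both sides vanish on the second summand of \eqref{PBW}. On the first summand, move the factor in $\UU_0$ onto $\Phi$ and apply \eqref{strong}. This proves \eqref{limit}. Consequently \eqref{form} is the limit of the positive semidefinite forms $\la\iota_l(y)\Phi,\iota_l(z)\Psi\ra$. \hfill$\Box$

\subsection{Integrality and the polynomial relations}\label{rel}

Suppose $\DD\neq0$ and take $\fh_0=0$. By Lemma 2, $\chi_N$ is a positive functional on $\UU(\fg(\fr))$ for every reservoir. We can therefore apply the determinant argument of \cite{NST02,BNRT07}, although $\DD$ need not contain a ground state. Take $2s$ reservoir modes, the first $s$ of type $+$ and the others of type $-$, and put
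\[
A_s=\det\bigl(B(e_i,e_{s+j})\bigr)_{i,j=1}^s\quad(\sigma=1),\qquad
A_s=\mathrm{Pf}\bigl(B(e_i,e_j)\bigr)_{i,j=1}^{2s}\quad(\sigma=-1).
\]
The entries commute, and $A_s^*$ is a polynomial in elements of $\fn$. Modulo $\UU\fn$, the product $A_s^*A_s$ is thus a sum of iterated commutators of generators with $A_s$, and these have degree at most $s$. Hence $q_s(N)=\chi_N(A_s^*A_s)$ is a polynomial in $N$ of degree at most $s$.

For admissible $N$, \eqref{partial} gives $q_s(N)=\|\rho(A_s)\vac\|^2$. After applying $\rho$, the matrix defining $A_s$ has size $\kappa s$ and rank at most $N$, so $q_s(N)=0$ for $N=0,\kappa,\dots,\kappa(s-1)$. For $N=\kappa s$, $\rho(A_s)$ is up to sign a determinant of independent creation operators or a product of two such determinants, so $q_s(\kappa s)>0$. Therefore
\begin{equation}\label{qs}
q_s(N)=C_s\prod_{j=0}^{s-1}(N-\kappa j),\qquad C_s>0 .
\end{equation}
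If $N<0$, then $q_1(N)<0$. If $N>0$ is not admissible, then $q_s(N)<0$ for $s=\lfloor N/\kappa\rfloor+2$. Both contradict positivity, and Theorem 1(i) follows.

From now on $N$ is admissible. We show that every polynomial relation of the free field realization holds in $\DD$. In particular this applies to the determinant relations of \cite{BNRT07}.

\medskip\noindent
{\bf Lemma 3.} {\it If $z\in\UU(\fg(\fh))$ and $\rho(z)=0$, then $z$ vanishes on $\DD$.}
\medskip

\noindent{\it Proof.} We use induction on the degree $r$ of $z$, the case $r=0$ being trivial. Choose $\fh_0$ with $z\in\UU_0$ and a basis $u_\alpha$ of $L_0$. Modulo lower degree, $z=F(B(u_\alpha,u_\beta))$ for a homogeneous polynomial $F$ of degree $r$. The part of degree $2r$ of the equation $\rho(z)=0$ says that
\[
F\Bigl(\sum_{p,q}J_{pq}\,x^p_\alpha x^q_\beta\Bigr)=0
\]
identically in commuting variables $x^p_\alpha$.

Take a reservoir with one mode $e_\alpha$ for each $u_\alpha$, of the same type, and put $w=F(B(e_\alpha,e_\beta))$. Creation operators commute, so $\rho(w)=0$. The element $\chi_N(w^*w)$ is a scalar, and it is zero by \eqref{partial}. Thus $w\otimes\Psi$ is a null vector of \eqref{form} for every $\Psi$. By Lemma 2 and the Cauchy--Schwarz inequality, $\chi_N(yw)$ vanishes on $\DD$ for every $y\in\UU$. By \eqref{partial} it also lies in the kernel of $\rho$.

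Let $Y=\sum_\alpha B(\bar e_\alpha,u_\alpha)\in\fn$, so that $Ye_\alpha=u_\alpha$ by \eqref{B}. Choose $y=Y^{2r}/(2r)!$. Then
\[
\chi_N(yw)=\frac1{(2r)!}\,\chi_N\bigl((\ad Y)^{2r}w\bigr).
\]
By \eqref{bracket}, the $2r$ factors $Y$ are distributed in all possible ways over the $2r$ arguments of each monomial of $w$. The $(2r)!$ terms in which every argument receives one factor replace each $e_\alpha$ by $u_\alpha$. In any other term some argument $e_\alpha$ is left untouched, so its image under $\chi_N$ has degree less than $r$. Hence $z-\chi_N(yw)$ has degree less than $r$. It lies in the kernel of $\rho$, so by induction it vanishes on $\DD$. Therefore $z$ does too. \hfill$\Box$
\medskip

Thus $\DD$ carries a $*$-representation of $\FF^G$. For $N=0$ the Lie algebra acts by zero and Theorems 1 and 2 are immediate, so we assume $N>0$ for the rest of this section.

\subsection{Reconstruction of the free fields}\label{recon}

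We shall use the following fact. Every finite-dimensional unitary representation of $G$ has an orthonormal basis of the form $w_i\vac$, where the $w_i$ are polynomials in the creation operators of a sufficiently large reservoir. For an irreducible representation the $w_i$ can be taken homogeneous of one degree. Indeed, the vector representation is faithful, so each irreducible representation occurs in a nonempty tensor product of vectors and conjugate vectors. Such a product is realized by monomials with one creation operator for each of several distinct modes. For a direct sum, use disjoint sets of modes.

Let $\mu(x)=\int_G\gamma\cdot x\,d\gamma$ be the gauge average, which maps $\FF$ onto $\FF^G$.

\medskip\noindent
{\bf Lemma 4.} {\it The sesquilinear form
\begin{equation}\label{induced}
\la x\otimes\Phi,\,y\otimes\Psi\ra=\la\Phi,\mu(x^*y)\Psi\ra
\end{equation}
on $\FF\otimes\DD$ is positive semidefinite.}
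\medskip

\noindent{\it Proof.} Take finitely many $x_\alpha\in\FF(\fh_0)$. Write $\gamma\cdot x_\alpha=\sum_i\eta_i(\gamma)x_{\alpha i}$, where the $\eta_i$ form an orthonormal basis of a finite-dimensional left invariant subspace of $L^2(G)$. Choose reservoir polynomials $w_i$ such that $\eta_i\mapsto w_i\vac$ is an isometric $G$-map. The function $\gamma\mapsto\gamma\cdot x_\alpha$ is invariant under the simultaneous action of $G$ on its argument and its value. Hence $\sum_ix_{\alpha i}w_i$ is gauge invariant, and it equals $\rho(z_\alpha)$ for some $z_\alpha\in\UU$. By \eqref{partial},
\[
\rho(\chi_N(z_\alpha^*z_\beta))=\sum_ix_{\alpha i}^*x_{\beta i}=\mu(x_\alpha^*x_\beta).
\]
The assertion now follows from Lemma 2. \hfill$\Box$
\medskip

Let $\KK$ be the quotient of $\FF\otimes\DD$ by the null space of \eqref{induced}. Left multiplication gives a $*$-representation of $\FF$ on $\KK$. The action of $G$ on the first factor is unitary, implements the gauge transformations, and makes $\KK$ a sum of finite-dimensional representations. The map $\Psi\mapsto1\otimes\Psi$ is isometric. For $x\in\FF^G$ we have $\mu(y^*x)=\mu(y^*)x$, so $x\otimes\Psi=1\otimes x\Psi$ in $\KK$. Averaging over $G$ shows that $\KK^G=\DD$, with the given action of the Lie algebra.

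It remains to verify \eqref{PF}. Any element of $\FF$ commutes with $a^p(f)$ for large $\eps_-(f)$, so it is enough to consider $\Psi\in\DD$. Fix orthonormal modes $g_1,\dots,g_N$ of a given type. For $f$ of this type with $\eps_-(f)$ large, \eqref{PE} gives
\[
\sum_pa^p(g_i)^*a^p(f)\Psi=E(g_i,f)\Psi=0\qquad(i=1,\dots,N).
\]
By Cramer's rule, $w\,a^q(f)\Psi=0$ for all $q$, where $w=\det(a^p(g_i)^*)$. A nonzero polynomial $w$ in creation operators is injective in every $*$-representation. Indeed, Wick's theorem gives
\[
w^*w=\sum_\alpha\frac1{\alpha!}(\partial^\alpha w)(\partial^\alpha w)^*,
\]
summed over multi-indices, and the derivatives of top order contribute a positive constant. Hence $a^q(f)\Psi=0$, and $\KK$ is a field representation.

Conversely, for any field representation, \eqref{rho} and \eqref{PF} imply \eqref{PE} and \eqref{level} on $\KK^G$. This completes the proof of Theorem 1(ii).

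For (iii), let $\KK$ be any field representation and let $\Phi_i$ be an orthonormal basis of an irreducible $G$-subspace. By \eqref{PF} there are arbitrarily large reservoirs inside $\fh$ whose annihilation operators kill all $\Phi_i$. Choose polynomials $w_i$ in their creation operators, homogeneous of one degree, which transform in the conjugate representation and for which the $w_i\vac$ are orthonormal. Then $\Psi=\sum_iw_i\Phi_i$ is invariant and $w_j^*\Psi=\Phi_j$. Hence $\KK=\FF\KK^G$.

For invariant vectors, $\la x\Phi,y\Psi\ra=\la\Phi,\mu(x^*y)\Psi\ra$. So a unitary equivalence $S:\KK_1^G\to\KK_2^G$ has the unique extension $x\Psi\mapsto xS\Psi$. Finally, a subspace $\KK'\subset\KK$ invariant under $\FF$ and $G$ is itself a field representation, so $\KK'=\FF(\KK')^G$. An invariant subspace $\DD'\subset\KK^G$ satisfies $(\FF\DD')^G=\FF^G\DD'=\DD'$. Theorem 1 is proved.

\subsection{Fock representations and the spectrum condition}\label{fock}

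By Proposition 1 in Appendix~\ref{appA}, $\DD$ is of Fock type if each $\Psi\in\DD$ is killed by all sufficiently long products of annihilation operators.

In the situation of Theorem 2(i) we have $\eps_i\to\infty$. By \eqref{PF}, the sum $\sum_{i,p}\eps_ia^p(f_i)^*a^p(f_i)$ is finite on each vector of $\KK$. It defines a nonnegative operator extending $H_{\rm c}$. Each $a^p(f_i)$ lowers its eigenvalues by at least $\eps_1$. So an eigenvector with eigenvalue $\Lambda$ is killed by all products of more than $\Lambda/\eps_1$ annihilation operators, and Theorem 2(i) follows.

Now assume the spectrum condition. By the first fundamental theorem, the gauge average of $\varphi^{p_1}(u_1)\cdots\varphi^{p_n}(u_n)$ is a fixed linear combination of products of factors $\rho(B(u_i,u_j))$ and $(u_i,u_j)$ in which every $u_i$ occurs once. By \eqref{induced}, condition (a) and the kernel theorem, all matrix elements of products of free fields are therefore distributions.

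The translations $y\mapsto y_x$ of $\FF$ commute with $\mu$. Hence $U(x)y\Psi=y_xU(x)\Psi$ defines a unitary representation on $\KK$, which is continuous by the preceding paragraph. Thus (a) and (b) hold for the free fields. As for any covariant operator-valued distribution, $a^p(f)^*$ shifts energy-momentum supports by $\mathrm{supp}f$, and $a^p(f)$ shifts them by $-\mathrm{supp}f$. In particular all vectors of $\KK$ have compact support.

We must show that the supports lie in the forward cone. By normal ordering it suffices to consider
\[
\Phi=a^{p_1}(f_1)\cdots a^{p_n}(f_n)\Psi,\qquad\Psi\in\DD .
\]
Fix a lightlike vector $\ell=(1,\vec n)$ and $\delta>0$. At the points $k=(\sqrt{t^2+m^2},t\vec n)$ of the mass shell, $\ell\cdot k\to0$ as $t\to\infty$. So there are orthonormal modes $g_1,\dots,g_n$, of the same types as $f_1,\dots,f_n$ and of arbitrarily high energy, on whose supports $\ell\cdot k<\delta$. Take their energy so high that they are orthogonal to all $f_j$ and that $a^p(g_i)\Psi=0$. Then
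\[
\Phi=a^{p_1}(g_1)\cdots a^{p_n}(g_n)\,\Psi',\qquad \Psi'=E(g_1,f_1)\cdots E(g_n,f_n)\Psi\in\DD .
\]
Since $\ell\cdot k\geq0$ on the support of $\Psi'$, we have $\ell\cdot k\geq-n\delta$ on the support of $\Phi$. Here $\delta$ and $\ell$ are arbitrary, and the closed forward cone is the intersection of the half-spaces $\ell\cdot k\geq0$. This proves (c).

If $m>0$, each annihilation operator lowers the energy by at least $m$. Hence $\Phi=0$ as soon as $nm$ exceeds the maximal energy of $\Psi$. This completes the proof of Theorem 2.

\section{Classification: the integrable case}\label{integrable}

In this section $\fh$ carries no Hamiltonian. Fix two orthonormal modes $e,e'$ of opposite types and put
\[
T=E(e,e)+E(e',e').
\]
Let $\ff$ run through the directed set of subspaces of $\fh$ which contain $e,e'$ and have even dimension $2n\geq4$, with $n$ modes of each type. Let $S(\ff)$ be the simply connected Lie group whose Lie algebra consists of the skew-Hermitian elements of $[\fg(\ff),\fg(\ff)]$. This Lie algebra is $\mathfrak{sp}(4n,\RR)$, $\mathfrak{su}(n,n)$ or $\mathfrak{so}^*(4n)$, and it contains $iT$. Passing to the derived algebra matters only in the complex case, where it removes the character of Remark 1.

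An \emph{integrable representation} is a family of continuous unitary representations $\pi$ of the groups $S(\ff)$ on one Hilbert space $\HH$, compatible with the homomorphisms $S(\ff)\to S(\ff')$ for $\ff\subset\ff'$. Hermitian elements of the Lie algebra will also denote the corresponding self-adjoint generators.

For admissible $N$, let $\MM(\ff)$ be the algebra of all bounded operators on $\Gamma(\ff)$, and let $\MM$ be the union of these algebras under the embeddings $x\mapsto x\otimes1$. Formula \eqref{rho} integrates to the oscillator representation $\rho:S(\ff)\to\MM(\ff)^G$. A \emph{regular field representation} is a unital $*$-representation of $\MM$ on a Hilbert space $\KK$, normal on each $\MM(\ff)$, with a continuous unitary action of $G$ implementing the gauge transformations. By the Stone--von Neumann theorem, this is the same as a gauge covariant regular representation of the Weyl relations of $N$ fields. Through $\rho$, the space $\KK^G$ carries an integrable representation with $T\geq N$.

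\medskip\noindent
{\bf Theorem 3.} {\it In an integrable representation, $T$ is bounded below if and only if
\begin{equation}\label{decomp}
\HH=\bigoplus_{N\ {\rm admissible}}\KK_N^{\,G},
\end{equation}
where $\KK_N$ is a regular field representation of $N$ fields (possibly zero) and $G$ is the respective gauge group. The summands are uniquely determined, and each determines $\KK_N$ up to unitary equivalence.}
\medskip

Appendix~\ref{appB} shows that the condition on $T$ follows from a lower bound on a Hamiltonian, even if the one-particle energy is bounded. The rest of this section proves the theorem.

\subsection{Unitarity bounds in large rank}

Consider an irreducible unitary representation of $S(\ff)$ with a ground state. Its lowest type under the maximal compact subalgebra has a highest weight $h$, given by Cartan eigenvalues $h_1\geq\dots\geq h_{2n}$. The integers $h_i-h_{2n}$ are the rows of a Young diagram, whose first two columns have heights $r_1\geq r_2$. In the complex case there are two sequences $h^\pm_1\geq\dots\geq h^\pm_n$ and two diagrams, of heights $r^\pm$. We then extend the representation to $\mathfrak u(n,n)$ in such a way that $h^+_n=h^-_n$.

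We use two published results. The first is Howe duality \cite{KV78,H95}. For admissible $N<n$,
\begin{equation}\label{howe}
\Gamma(\ff)=\bigoplus_\lambda\Gamma_\lambda\otimes R_\lambda ,
\end{equation}
where $R_\lambda$ runs through all irreducible representations of $G$ and the $\Gamma_\lambda$ are mutually inequivalent irreducible representations of $S(\ff)$. They are precisely the representations with a ground state whose last Cartan eigenvalue is $N/2$ and whose diagrams satisfy
\begin{equation}\label{bounds}
r_1+r_2\leq N,\qquad r^++r^-\leq N,\qquad 2r_1\leq N
\end{equation}
in the real, complex and quaternionic case, respectively.

The second is the Casimir inequality (\cite{EHW83}; see also \cite[Subsect.~2.3]{BNRT07}). If $h'$ is a highest weight in the tensor product of the lowest type with the span of the $X^*$, then
\begin{equation}\label{casimir}
|h'+\delta|^2\geq|h+\delta|^2 .
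\end{equation}
The norm is Euclidean, and $\delta_i=-i$, $\delta^\pm_i=\frac12-i$, $\delta_i=1-i$ in the three cases.

\medskip\noindent
{\bf Lemma 5.} {\it Let $\nu\geq0$ and $n\geq2\nu+2$. Consider an irreducible unitary representation of $S(\ff)$ with a ground state, and suppose that the lowest eigenvalue $N$ of $T$ is at most $\nu$. Then $N$ is admissible, and the representation is one of the $\Gamma_\lambda$ for $N$ fields.}
\medskip

\noindent{\it Proof.} The $X^*$ do not lower $T$, so $N$ is attained on the lowest type. Hence $N=h_{2n-1}+h_{2n}$, or $N=h^+_n+h^-_n$ in the complex case, and $N\geq0$ by \eqref{sl2}. We obtain $h'$ by adding two boxes as low as Pieri's rule allows.

In the real case we add them to rows $r_1+1$ and $r_2+1$, and \eqref{casimir} gives $r_1+r_2\leq2h_{2n}\leq N$. In the complex case we add them to rows $r^\pm+1$ and get $r^++r^-\leq N$. In the quaternionic case with $r_1\leq2n-2$ we use rows $r_1+1$ and $r_1+2$ and get $2r_1\leq2h_{2n}=N$. In the quaternionic case with $r_1=2n-1$ we use row $2n$ and the first row $i$ with $h_i=h_{2n-1}$. This gives $N\geq2n+i-3>\nu$, so it does not occur.

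Thus \eqref{bounds} holds. The diagrams have at most $\nu$ rows, and all remaining Cartan eigenvalues equal $N/2$. On the enveloping algebra of the remaining modes, the ground state therefore induces the functional $\chi_N$. There are at least $n-\nu\geq N+2$ pairs of such modes, so $q_s(N)\geq0$ for $s\leq N+2$. By \eqref{qs}, $N$ is admissible, and the description of the $\Gamma_\lambda$ applies. \hfill$\Box$

\subsection{Decomposition according to the number of fields}

Assume that $T$ is bounded below on $\HH$. Let $\Pi_{\ff,N}$ be the projection onto the sum of all $S(\ff)$-subrepresentations of $\HH$ which occur in the Fock space $\Gamma(\ff)$ of $N$ fields. For different $N<n$ these projections are orthogonal, because the last Cartan eigenvalues differ. If $\ff\subset\ff'$, then $\Gamma(\ff')$ is a multiple of $\Gamma(\ff)$ as a representation of $S(\ff)$. Hence $\Pi_{\ff',N}\leq\Pi_{\ff,N}$, and the strong limits
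\[
\Pi_N=\lim_\ff\Pi_{\ff,N}
\]
exist. They are mutually orthogonal and commute with every $S(\ff)$.

We claim that $\sum_N\Pi_N=1$. Let $\Psi$ belong to the spectral subspace $T\leq\nu$, where $\nu\geq0$, and let $n\geq2\nu+2$. Decompose the cyclic representation of $S(\ff)$ generated by $\Psi$ into a direct integral of irreducible ones. The sum of the $E(f_i,f_i)$ over an orthonormal basis of $\ff$ is a sum of $n$ commuting conjugates of $T$, so it is bounded below. It is lowered by $2$ by every $X$, and therefore almost every component has a ground state.

By cyclicity almost every component of $\Psi$ is nonzero, and it lies in the spectral subspace $T\leq\nu$. By Lemma 5, almost all component representations belong to the countable family of the $\Gamma_\lambda$ with $N\leq\nu$. The direct integral is thus a direct sum, and
\[
\Psi=\sum_{N\leq\nu}\Pi_{\ff,N}\Psi .
\]
The range of summation is finite and independent of $\ff$, so we may pass to the limit. As $\nu$ varies these vectors $\Psi$ are dense, which proves the claim.

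\subsection{The field representation}

Fix $N$, put $\HH_N=\Pi_N\HH$, and consider only $\ff$ with $n>N$. By \eqref{howe}, $\MM(\ff)^G$ is the direct sum of the algebras of all bounded operators on the $\Gamma_\lambda$, and it is generated as a von Neumann algebra by $\rho(S(\ff))$. Since $\HH_N$ is a sum of copies of the $\Gamma_\lambda$, it carries a unique normal representation of $\MM(\ff)^G$ in which $\rho(s)$ acts as $\pi(s)$. By uniqueness, these representations are compatible as $\ff$ grows.

Define a form on $\MM\otimes\HH_N$ by \eqref{induced}. The gauge average is normal and completely positive on each $\MM(\ff)$. So Stinespring's construction gives a Hilbert space $\KK_N$ and a representation of $\MM$ on it which is normal on each $\MM(\ff)$. The action of $G$ on the first factor is unitary and weakly continuous. The projection onto invariant vectors sends $x\otimes\Psi$ to $1\otimes\mu(x)\Psi$. Hence $\KK_N^G=\HH_N$, which gives \eqref{decomp}. Conversely, \eqref{decomp} implies $T\geq0$.

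For uniqueness, let $\KK$ be any regular field representation of $N$ fields. Normality gives $\KK=\Gamma(\ff)\otimes\KK'$, with $\MM(\ff)$ acting on the first factor. So in any decomposition \eqref{decomp} the $N$th summand lies in $\HH_N$, and hence equals it.

By covariance, $G$ acts on $\KK$ as a tensor product. Let $R$ be an irreducible $G$-subspace of $\KK'$. By \eqref{howe}, $\Gamma(\ff)\otimes R$ contains an invariant vector $\sum_i\Phi_i\otimes\Phi'_i$, with the $\Phi_i$ orthonormal and the $\Phi'_i$ a basis of $R$. This vector is cyclic for $\MM(\ff)$ in $\Gamma(\ff)\otimes R$. Thus $\MM\KK^G$ spans a dense subspace of $\KK$. Its inner product is given by \eqref{induced} and is therefore determined by $\pi$. Theorem 3 is proved.

\section{Concluding remarks}

The classification of \cite{BNRT07} combines two statements: the bilocal field is a sum of $N$ products of free fields, and these fields act on the Fock space. We have found that the first holds far more generally than the second. It requires only that modes of high energy can absorb a charge or, for integrable representations, that one generator is bounded below. The second needs a lower bound on the energy of a particle, which the conformal Hamiltonian or a positive mass provides.

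Outside the Fock case, Theorems 1 and 3 give an exact correspondence with gauge covariant representations of the canonical commutation relations. They do not give a list, and the abundance of such representations makes one unlikely. We have also not treated nonintegrable representations in which the invariant form of Remark 1 is not a multiple of the inner product. For integrable ones, Theorem 3 supplies the decomposition according to $N$.

\appendix
\section{A criterion for Fock representations}\label{appA}

The following is a version of the familiar characterization of the Fock representation by the particle number \cite{C67}. We include the proof because our operators are not assumed to satisfy the Weyl relations.

\medskip\noindent
{\bf Proposition 1.} {\it Let $\KK$ be a field representation. If each vector of $\KK^G$ is killed by all sufficiently long products of annihilation operators, then $\KK^G$ is of Fock type.}
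\medskip

\noindent{\it Proof.} Let $\KK_{(n)}$ be the subspace killed by all products of $n+1$ annihilation operators, and $\KK_{(-1)}=0$. An annihilation operator maps $\KK_{(n)}$ into $\KK_{(n-1)}$, and a creation operator maps $\KK_{(n-1)}$ into $\KK_{(n)}$. Since $\KK=\FF\KK^G$, these subspaces exhaust $\KK$.

For $a=a^p(f)$ with $\|f\|=1$, the operator $(a^*)^{n+1}a^{n+1}=\prod_{j=0}^n(a^*a-j)$ vanishes on $\KK_{(n)}$. Hence $0\leq a^*a\leq n$ there. So $a$ and $a^*$ extend to bounded maps between the closures $\overline\KK_{(n)}$, and the extensions satisfy the same relations.

Let $R_n$ be the joint kernel of the annihilation operators in $\overline\KK_{(n)}$. It is the orthogonal complement of the images of $\overline\KK_{(n-1)}$ under the creation operators. By induction, $\overline\KK_{(n)}$ is the closed span of the vectors obtained by applying $j\leq n$ creation operators to $R_{n-j}$.

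Let $R$ be the closure of $\bigcup_nR_n$. It is invariant under $G$. By the commutation relations, the map $w\vac\otimes\Omega\mapsto w\Omega$, for polynomials $w$ in creation operators, extends to a unitary $G$-map from $\Gamma\otimes R$ onto the completion of $\KK$. Under it, $\KK_{(n)}$ corresponds to vectors with at most $n$ particles. By boundedness it intertwines the fields on each $\KK_{(n)}$. Taking invariant vectors completes the proof. \hfill$\Box$

\section{Hamiltonians in integrable representations}\label{appB}

Let $\omega\neq0$ be a nonnegative symmetric operator mapping $\fh$ into itself, bounded or not. Extend it to $L$ by $\omega\bar f=-\overline{\omega f}$. Then $\ad\omega$ is a derivation of $\fg(\fh)$, and $s\omega s^{-1}-\omega$ lies in the derived algebra for every $s\in S(\ff)$. The next argument follows a method used by Janssens and Neeb \cite{JN24}, who derive inequalities by conjugating a positive Hamiltonian.

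\medskip\noindent
{\bf Proposition 2.} {\it Let an integrable representation have a dense invariant subspace $\DD$ of vectors which are smooth for all $S(\ff)$. Suppose that there is an operator $H\geq0$ on $\DD$ with
\[
\pi(s)H\pi(s)^{-1}=H+(s\omega s^{-1}-\omega)\qquad\text{for all $\ff$ and all }s\in S(\ff).
\]
Then $T\geq0$, so the representation has the form \eqref{decomp}.}
\medskip

\noindent{\it Proof.} All choices of $e,e'$ give conjugate operators $T$. Choose them so that $\la e,\omega e'\ra=0$ and $\eps=\la e,\omega e\ra+\la e',\omega e'\ra>0$. By \eqref{B}, the element $Y=X(e,e')^*-X(e,e')$ acts on $L$ by
\[
e\mapsto-\bar e',\qquad\bar e'\mapsto-e,\qquad e'\mapsto-\sigma\bar e,\qquad\bar e\mapsto-\sigma e',
\]
and $P=Y^2$ is the orthogonal projection onto the span of these four vectors. So $s_t=\exp tY$ acts as $1-P+P\cosh t+Y\sinh t$. Within a fixed finite-dimensional subalgebra we obtain
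\[
\lim_{t\to\infty}\frac{s_t\omega s_{-t}+s_{-t}\omega s_t-2\omega}{2\cosh^2t}=P\omega P-Y\omega Y=\eps T .
\]
In a vector $\Psi\in\DD$, the expectation value of the numerator is at least $-2\la\Psi,H\Psi\ra$. Hence $\la\Psi,T\Psi\ra\geq0$. A dense invariant space of smooth vectors is a core for $T$, so $T\geq0$. \hfill$\Box$

\end{document}
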